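\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\LL}{\mathrm{L}}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[A short proof of the rigidity of the real degrees]{A short proof of the rigidity of the real degrees in the side-by-side Sacks model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Notaro's theorem that the constructibility real degrees are rigid in the side-by-side Sacks model. Where the original proof has six fusion arguments, we use one. It shows directly that every real is equiconstructible with a restriction of the generic sequence, and it also yields Notaro's representation and undefinability theorems.
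\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E45}
\keywords{constructibility degrees, rigidity, products of Sacks forcing, fusion}
\maketitle

\section{Introduction}

Forcing with perfect sets adds a real of minimal degree of constructibility, as Sacks showed in \cite{Sac71}. A countable-support product of copies of this forcing adds many such reals at once \cite{Bau85}. When there are infinitely many factors, the resulting extension of $\LL$ is called the \emph{side-by-side Sacks model}.

By work of Kanovei \cite{Kan99}, the degree of a real in this model is determined by the generic Sacks reals that it constructs. Notaro \cite{Not25} identified the sets of Sacks reals that arise in this way and deduced the three theorems below, of which the second is the principal one. Throughout, $\kappa$ is an arbitrary infinite cardinal of $\LL$, the filter $G$ is generic over $\LL$ for the product with $\kappa$ factors, and $(\Dc,\le_c)$ is the poset of constructibility real degrees.

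\begin{theorem}[Notaro]\label{thm:lattice}
In $\LL[G]$, some pair of real degrees has no greatest lower bound, some countable set of real degrees has no least upper bound, and $(\Dc,\le_c)$ is not complemented.
\end{theorem}

\begin{theorem}[Notaro]\label{thm:rigid}
In $\LL[G]$, the identity is the only automorphism of $(\Dc,\le_c)$.
\end{theorem}

\begin{theorem}[Notaro]\label{thm:definable}
In $\LL[G]$, a degree that is definable without parameters in $(\Dc,\le_c)$ must be its least or its greatest element.
\end{theorem}

Our aim is a simpler proof, and the idea is as follows. At each stage, a fusion divides a condition into a finite grid of cells. Given a real $r$, keep the cells that force no false value of $r$. We arrange that these are exactly the cells that agree with the generic cell on a certain set $E$ of coordinates. Then $r$ constructs $E$, as the set of directions in which the kept cells do not vary, and it constructs the generic reals indexed by $E$. Conversely, those reals locate a kept cell at every stage, so they construct $r$.

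This description of the kept cells is implicit in the proof of \cite[Proposition~11]{Not25}. There it depends on an earlier theorem about a single coordinate \cite[Proposition~9]{Not25}. Its harder half and the recovery of $E$ also need an invariance argument for an auxiliary labelling of the cells. We prove the description first, in two short paragraphs, and read the rest off from it. We also treat sequences of ordinals rather than reals, and keep the generic reals indexed. This removes the reduction to $\kappa=\omega$ and the four other fusions of \cite[Lemmas~6, 12, 13 and Proposition~7]{Not25}.

The individual techniques are known. Our fusion requirements are close variants of those of Kanovei and Lyubetsky \cite[\S5]{KL18}. They use them to compare two continuous maps, through an analysis of a minimal counterexample that we do not need. The separation of two cells (Lemma~\ref{lem:separate}) is a form of \cite[Claim~9.1]{Not25}. Srinivasan \cite[Lemma~5.1]{Sri26} uses the same step to recover the generic reals indexed by a ground-model set; our set $E$ need not lie in the ground model. Changing a cell one coordinate at a time is the method of \cite[Claim~11.1]{Not25}. In the last section, the counterexample, the coding and the exchange of coordinates are all Notaro's.

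Section~\ref{sec:pre} fixes notation and states the fusion lemma, which is the only result that we quote beyond the general theory of forcing. Section~\ref{sec:rep} contains the fusion and the representation theorem. Section~\ref{sec:proofs} derives Theorems~\ref{thm:lattice}--\ref{thm:definable}.

\section{Preliminaries}\label{sec:pre}

For general background see \cite{Jec03}. A real is a subset of $\omega$ or, interchangeably, its characteristic function. We write $[T]$ for the set of infinite branches of a tree $T$.

\subsection{Constructibility real degrees}

We write $x\le_c y$ if $x\in\LL(y)$, and $x\equiv_c y$ if $\LL(x)=\LL(y)$. The \emph{real degrees} are the $\equiv_c$-classes of reals, and they form the poset $(\Dc,\le_c)$. To check that $x\le_c y$, it suffices to define $x$ in an absolute way from $y$ and constructible parameters.

\subsection{Sacks forcing and its products}

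Let $\mathbb{S}$ be the set of perfect subtrees of ${}^{<\omega}2$, ordered by inclusion. For $T\in\mathbb{S}$ put $T\ast\emptyset=T$, and let $T\ast(t^\frown i)$ consist of the nodes of $T\ast t$ that are comparable with $\mathrm{stem}(T\ast t)^\frown i$. For each $n$, the sets $[T\ast t]$ with $t\in{}^n2$ partition $[T]$.

The product $\mathbb{S}^\kappa$ consists of the maps $p:\kappa\to\mathbb{S}$ whose \emph{support} $\{\alpha\mid p(\alpha)\ne{}^{<\omega}2\}$ is countable, ordered coordinatewise. We write $p[\alpha\mapsto T]$ for the result of replacing $p(\alpha)$ by $T$. For finite $F\subseteq\kappa$ and $\sigma\in{}^F({}^n2)$, the \emph{$\sigma$-cell} $p\ast\sigma$ is obtained by replacing $p(\alpha)$ by $p(\alpha)\ast\sigma(\alpha)$ for each $\alpha\in F$. For fixed $F$ and $n$, the cells form a finite maximal antichain below $p$. Put
\[
q\le_{F,n}p\iff q\ast\sigma\le p\ast\sigma\text{ for all }\sigma\in{}^F({}^n2).
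\]

Given $u\le p\ast\sigma$, to \emph{shrink the $\sigma$-cell of $p$ to $u$} is to pass to the condition $p'$ with $p'(\alpha)=u(\alpha)$ for $\alpha\notin F$ and
\[
p'(\alpha)=u(\alpha)\cup\bigcup\{p(\alpha)\ast t\mid t\in{}^n2,\ t\ne\sigma(\alpha)\}\quad\text{for }\alpha\in F.
\]
Then $p'\le_{F,n}p$ and $p'\ast\sigma=u$. Other cells may shrink too, but
\begin{equation}\label{eq:untouched}
p'(\alpha)\ast t=p(\alpha)\ast t\quad\text{for }\alpha\in F\text{ and }t\in{}^n2\setminus\{\sigma(\alpha)\}.
\end{equation}

We use the \emph{fusion lemma} in its usual form (see \cite{Bau85} or \cite[\S6]{GQ04}). Suppose that $F_0\subseteq F_1\subseteq\cdots$ are finite subsets of $\kappa$, that $p_{n+1}\le_{F_n,n}p_n$ for all $n$, and that $\bigcup_nF_n$ contains the support of every $p_n$. Then some condition $q$ satisfies $q\le_{F_n,n}p_n$ for all $n$.

\section{Representing the real degrees}\label{sec:rep}

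Let $s=\langle s_\alpha\mid\alpha<\kappa\rangle$ be the generic sequence, so that $s_\alpha\in[p(\alpha)]$ for all $p\in G$. By the product lemma, the $\alpha$-th coordinate of $G$ is generic over the extension by the other coordinates. For any real of that extension, the constructible perfect trees that do not have it as a branch are dense. Hence
\begin{equation}\label{eq:independent}
s_\alpha\not\le_c s\res(\kappa\setminus\{\alpha\}).
\end{equation}
Following \cite{Not25}, define in $\LL[G]$
\[
\Omega(x)\coloneqq\{\alpha<\kappa\mid s_\alpha\le_c x\},\qquad
\RR\coloneqq\{x\in[\kappa]^{\le\omega}\mid\Omega(x)\subseteq x\}.
\]
The goal of this section is Notaro's representation theorem \cite[Theorem~5]{Not25}.

\begin{theorem}\label{thm:rep}
In $\LL[G]$, the map $\Omega$ induces an isomorphism from $(\Dc,\le_c)$ onto $(\RR,\subseteq)$.
\end{theorem}

For the next two lemmas we work in $\LL$ and fix a name $\dot r$ that is forced to be a function from $\omega$ to the ordinals. A condition $p$ determines the partial function
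\[
\dot r_p\coloneqq\{(j,\xi)\mid p\Vdash\dot r(j)=\xi\}.
\]
Two conditions \emph{conflict} if they force different values for some $\dot r(j)$. A condition $p$ \emph{ignores} $\alpha$ if $\dot r_u=\dot r_v$ for all $u,v\le p$ that agree outside $\{\alpha\}$. Both properties pass to stronger conditions.

\begin{lemma}\label{lem:separate}
Let $\sigma,\tau\in{}^F({}^n2)$ differ at $\alpha\in F$, and suppose that $p\ast\sigma$ does not ignore $\alpha$. Then there is $q\le_{F,n}p$ such that $q\ast\sigma$ and $q\ast\tau$ conflict.
\end{lemma}

\begin{proof}
There are $u,v\le p\ast\sigma$ that agree outside $\{\alpha\}$, and a statement $\dot r(j)=\xi_0$ that is forced by $u$ but not by $v$. Take $u_1\le v$ forcing $\dot r(j)=\xi_1$ for some $\xi_1\ne\xi_0$, and put $u_0=u_1[\alpha\mapsto u(\alpha)]\le u$. Thus $u_0$ and $u_1$ agree outside $\{\alpha\}$, and $u_i\Vdash\dot r(j)=\xi_i$. We postpone the choice between them until the $\tau$-cell has decided $\dot r(j)$.

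Let $T=p(\alpha)\ast\sigma(\alpha)$. First shrink the $\sigma$-cell to $u_0[\alpha\mapsto T]$. Next shrink the $\tau$-cell so that it forces $\dot r(j)=\xi$ for some $\xi$. The $\sigma$-cell $w$ of the resulting condition lies below $u_0$ and $u_1$ outside $\{\alpha\}$, and $w(\alpha)=T$ by \eqref{eq:untouched}. Finally, choose $i$ with $\xi_i\ne\xi$ and shrink the $\sigma$-cell to $w[\alpha\mapsto u_i(\alpha)]$, which extends both $w$ and $u_i$.
\end{proof}

Given distinct ordinals $\alpha_0,\alpha_1,\ldots<\kappa$, write $F_n=\{\alpha_k\mid k<n\}$ and $\Sigma_n={}^{F_n}({}^n2)$.

\begin{lemma}\label{lem:fusion}
For densely many $q$ there is a sequence $\langle\alpha_n\mid n<\omega\rangle$ of distinct ordinals below $\kappa$ such that, for all $n$ and all $\sigma,\tau\in\Sigma_n$:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{f:decide} $q\ast\sigma$ decides $\dot r(n)$;
\item\label{f:ignore} either $q\ast\sigma$ ignores $\alpha_n$, or no extension of $q\ast\sigma$ does;
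\item\label{f:separate} if $\sigma$ and $\tau$ differ at $\alpha\in F_n$, then $q\ast\sigma$ ignores $\alpha$ or conflicts with $q\ast\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $p_0$. At stage $n$ we have $p_n$ and $F_n$. Choose $\alpha_n\notin F_n$, with the usual bookkeeping so that each element of the support of each $p_m$ is eventually chosen.

For this $n$ there are finitely many instances of \ref{f:decide}--\ref{f:separate}. Any one of them can be met by a $\le_{F_n,n}$-extension of any condition: shrink the $\sigma$-cell for \ref{f:decide} and \ref{f:ignore}, and apply Lemma~\ref{lem:separate} for \ref{f:separate}. Once met, it remains true under $\le_{F_n,n}$-extensions. So some $p_{n+1}\le_{F_n,n}p_n$ meets them all. The fusion lemma gives $q\le p_0$ with $q\le_{F_n,n}p_{n+1}$ for every $n$, and this $q$ is as required.
\end{proof}

The next proposition contains everything that we need from the fusion. Its first clause is a well-known covering property.

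\begin{proposition}\label{prop:main}
In $\LL[G]$, let $r$ be a function from $\omega$ to the ordinals.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{p:cover} There is a constructible sequence $\langle C_n\mid n<\omega\rangle$ of finite sets with $r(n)\in C_n$ for all $n$.
\item\label{p:down} $\Omega(r)$ is countable, and $s\res\Omega(r)\le_c r$.
\item\label{p:up} If $\Omega(r)\subseteq X\subseteq\kappa$, then $r\le_c s\res X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a name $\dot r$ for $r$ as above. By density, fix $q\in G$ and a constructible sequence $\langle\alpha_n\mid n<\omega\rangle$ as in Lemma~\ref{lem:fusion}. For \ref{p:cover}, let $C_n$ be the set of values forced for $\dot r(n)$ by the cells $q\ast\sigma$ with $\sigma\in\Sigma_n$.

Let $\sigma_n$ be the element of $\Sigma_n$ with $q\ast\sigma_n\in G$. Thus $\sigma_n(\alpha)$ is the unique $t\in{}^n2$ with $s_\alpha\in[q(\alpha)\ast t]$. Put
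\[
E\coloneqq\{\alpha_k\mid q\ast\sigma_k\text{ does not ignore }\alpha_k\},\qquad
\Gamma_n\coloneqq\{\tau\in\Sigma_n\mid\dot r_{q\ast\tau}\subseteq r\}.
\]

\begin{claim}\label{claim:face}
An element $\tau$ of $\Sigma_n$ belongs to $\Gamma_n$ if and only if it agrees with $\sigma_n$ on $E\cap F_n$.
\end{claim}

\begin{proof}
Suppose that $\tau$ and $\sigma_n$ differ at some $\alpha_k\in E\cap F_n$. Since $q\ast\sigma_n\le q\ast\sigma_k$, clause \ref{f:ignore} shows that $q\ast\sigma_n$ does not ignore $\alpha_k$. By \ref{f:separate}, it conflicts with $q\ast\tau$. As $q\ast\sigma_n\in G$, we get $\tau\notin\Gamma_n$.

Suppose instead that $\tau$ and $\sigma_n$ agree on $E\cap F_n$. For $k\le n$, let $\rho_k\in\Sigma_n$ agree with $\sigma_n$ on $F_k$ and with $\tau$ elsewhere. For $k<n$, the conditions $q\ast\rho_k$ and $q\ast\rho_{k+1}$ extend $q\ast\sigma_k$ and agree outside $\{\alpha_k\}$. If $\alpha_k\in E$ they are equal, and otherwise $q\ast\sigma_k$ ignores $\alpha_k$. In both cases $\dot r_{q\ast\rho_k}=\dot r_{q\ast\rho_{k+1}}$. Since $\rho_0=\tau$ and $\rho_n=\sigma_n$, we get $\dot r_{q\ast\tau}=\dot r_{q\ast\sigma_n}\subseteq r$.
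\end{proof}

The map $p\mapsto\dot r_p$ is constructible, so $\langle\Gamma_n\mid n<\omega\rangle\le_c r$. By the claim, $\alpha_k\in E$ if and only if all members of $\Gamma_{k+1}$ have the same value at $\alpha_k$. In that case, for each $n>k$, the string $\sigma_n(\alpha_k)$ is the common value at $\alpha_k$ of the members of $\Gamma_n$, and $s_{\alpha_k}$ is the union of the stems of the trees $q(\alpha_k)\ast\sigma_n(\alpha_k)$. This definition is uniform in $k$, so $s\res E\le_c r$.

Now let $E\subseteq X\subseteq\kappa$. Let $\tau_n\in\Sigma_n$ agree with $\sigma_n$ on $X\cap F_n$ and take the all-zero string as its value elsewhere. Then $\langle\tau_n\mid n<\omega\rangle\le_c s\res X$. By the claim and \ref{f:decide} we have $r=\bigcup_n\dot r_{q\ast\tau_n}$, so $r\le_c s\res X$.

Since $E$ is countable, it only remains to see that $E=\Omega(r)$. If $\alpha\in E$, then $s_\alpha\le_c s\res E\le_c r$. If $\alpha\in\kappa\setminus E$, then $r\le_c s\res(\kappa\setminus\{\alpha\})$, and so $s_\alpha\not\le_c r$ by \eqref{eq:independent}.
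\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:rep}}]
Let $a$ and $b$ be reals. Clearly $a\le_c b$ implies $\Omega(a)\subseteq\Omega(b)$. Conversely, if $\Omega(a)\subseteq\Omega(b)$, then Proposition~\ref{prop:main} gives
\[
a\le_c s\res\Omega(b)\le_c b.
\]
The countable set $\Omega(b)$ is the domain of $s\res\Omega(b)$, so $\Omega(b)\le_c b$. Hence $\Omega(\Omega(b))\subseteq\Omega(b)$, that is, $\Omega(b)\in\RR$.

For surjectivity, let $x\in\RR$. By Proposition~\ref{prop:main}\ref{p:cover}, $x$ is contained in a constructible set that is countable in $\LL$. Using a constructible enumeration of that set, we find reals $a\equiv_c x$ and $b\equiv_c s\res x$. Clearly $x\subseteq\Omega(b)$. Let $\alpha\in\kappa\setminus x$. Then $\alpha\notin\Omega(a)$ because $x\in\RR$, so $x\le_c s\res(\kappa\setminus\{\alpha\})$ by Proposition~\ref{prop:main}\ref{p:up}. It follows that $s\res x\le_c s\res(\kappa\setminus\{\alpha\})$, and \eqref{eq:independent} gives $\alpha\notin\Omega(b)$. Thus $\Omega(b)=x$.
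\end{proof}

\section{Proofs of Theorems~\ref{thm:lattice}, \ref{thm:rigid} and \ref{thm:definable}}\label{sec:proofs}

We work in $\LL[G]$ and identify $(\Dc,\le_c)$ with $(\RR,\subseteq)$. By \eqref{eq:independent}, a countable $x\subseteq\kappa$ belongs to $\RR$ if it is constructible, and also if $x\le_c s_\alpha$ for some $\alpha\in x$. In particular, the atoms of $\RR$ are exactly the singletons. The three proofs below are independent of each other.

A poset is \emph{complemented} if it has a least element $\mathbf 0$ and a greatest element $\mathbf 1$, and each $x$ has a \emph{complement}, that is, some $y$ with $x\wedge y=\mathbf 0$ and $x\vee y=\mathbf 1$.

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:lattice}}]
The set $z=s_0\setminus\{0\}$ is not in $\RR$, while $z\cup\{0\}$ and $\omega\setminus\{0\}$ are. A greatest lower bound of these two sets would contain every $n\in z$ and be contained in both, so it would equal $z$. The same is true of a least upper bound of $\{\{n\}\mid n\in z\}$. Hence neither exists.

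If $\RR$ has a greatest element, that element is $\kappa$, and then $\RR$ contains $\{\alpha\}$ and $\kappa\setminus\{\alpha\}$ for every $\alpha$. A complement of $z\cup\{0\}$ must therefore be $\kappa\setminus(z\cup\{0\})$. This set constructs $s_0$ and omits $0$, so it is not in $\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:rigid}}]
An automorphism of $(\RR,\subseteq)$ permutes the singletons, so it has the form $x\mapsto\psi[x]$ for a permutation $\psi$ of $\kappa$. We show that $\psi$ is the identity.

Apply Proposition~\ref{prop:main}\ref{p:cover} to $\psi\res\omega$ and take finite unions. This gives a constructible sequence $C_0\subseteq C_1\subseteq\cdots$ of finite subsets of $\kappa$ with $\psi(n)\in C_n$. A second application gives a constructible $g:\omega\to\omega$ such that
\[
g(n)>\max\{m<\omega\mid\psi(m)\in C_n\}\ge n\quad\text{for all }n.
\]
Put $n_0=0$, $n_{i+1}=g(n_i)$ and $A_i=C_{n_{i+1}}\setminus C_{n_i}$. These sequences are constructible, the sets $A_i$ are pairwise disjoint, and $\psi(n_{i+1})\in A_i$.

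Suppose that $\psi(\alpha)\ne\alpha$ for some $\alpha<\kappa$, and let
\[
x\coloneqq\Big(\{\alpha\}\cup\bigcup_{i\in s_\alpha}A_i\Big)\setminus\{\psi(\alpha)\}.
\]
Since $x\le_c s_\alpha$ and $\alpha\in x$, we have $x\in\RR$. Hence $y=\psi^{-1}[x]$ is in $\RR$, and $\alpha\notin y$. Apart from the at most two indices $i$ with $\psi(n_{i+1})\in\{\alpha,\psi(\alpha)\}$, we have
\[
i\in s_\alpha\iff\psi(n_{i+1})\in x\iff n_{i+1}\in y.
\]
So $s_\alpha\le_c y$ although $\alpha\notin y$, contradicting $y\in\RR$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:definable}}]
Suppose that a formula $\varphi$ defines the degree of a real $d$, and that this degree is neither least nor greatest. By Theorem~\ref{thm:rep} there are $\alpha\in\Omega(d)$ and $\beta\in\kappa\setminus\Omega(d)$. Choose $p\in G$ forcing that $\varphi$ defines a degree that constructs the $\alpha$-th generic real.

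Let $h:[p(\alpha)]\to[p(\beta)]$ be the homeomorphism, coded in $\LL$, that maps each $[p(\alpha)\ast t]$ onto $[p(\beta)\ast t]$. Exchanging the coordinates $\alpha$ and $\beta$ by means of $h$ and $h^{-1}$ is a constructible automorphism of the forcing below $p$. It turns $G$ into a generic filter $G'\ni p$ with $\LL[G']=\LL[G]$, whose $\alpha$-th real is $h^{-1}(s_\beta)\equiv_c s_\beta$. The model is unchanged, so $\varphi$ still defines the degree of $d$. By the choice of $p$ we get $s_\beta\le_c d$, contradicting $\beta\notin\Omega(d)$.
\end{proof}

\end{document}
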